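\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\def\R{\mathscr{R}}
\def\ol#1{\overline{#1}}
\def\pre#1#2{\langle{#1}\,|\,{#2}\rangle}

\DeclareMathOperator\Inv{Inv}
\DeclareMathOperator\Gp{Gp}
\DeclareMathOperator\MonRC{MonRC}
\DeclareMathOperator\RU{RU}
\DeclareMathOperator\id{id}

\begin{document}

\title[Two theorems on right units]{Short proofs of two theorems on right units
of special inverse monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of two theorems of Dolinka and Gray about
finitely presented special inverse monoids. The first says that the group of
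units is finitely presented whenever it is a free factor of the monoid of right
units. We obtain this, with no hypothesis on the other factor, by showing that
every homomorphism from the right units to a group factors through a finitely
presented group. The second says that any finitely generated submonoid of a
finitely RC-presented monoid can be placed between the units and the right units
of such an inverse monoid. We obtain this by making the defining relations
homogeneous, and in our construction the right units are themselves finitely
RC-presented. The first method also gives a short proof of the boundary width
criterion for finite presentability of subgroups of inverse monoids.
\end{abstract}

\maketitle


\section{Introduction} \label{sec:intro}

A presentation is called \emph{special} when all of its relations have the form
$w=1$. For a finitely presented special monoid, work going back to Makanin
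\cite{Mak} shows that the group of units is finitely presented, and that the
right units form the free product of this group with a free monoid of finite
rank. Special \emph{inverse} monoids owe much of their interest to Ivanov,
Margolis and Meakin \cite{IMM}, who reduced the word problem for one-relator
monoids to the word problem for certain inverse monoids $\Inv\pre{A}{w=1}$. They
have proved to be much wilder. Gray \cite{Gr} found one-relator examples with
undecidable word problem, and Gray and Ru\v{s}kuc \cite{GR} showed that both
parts of Makanin's description can fail. Gray and Kambites
\cite[Theorem~4.1]{GK} then proved that the groups of units of finitely
presented special inverse monoids are exactly the finitely generated recursively
presented groups.

Dolinka and Gray studied the possible monoids of right units in
\cite{DG23,DG}. The second of these papers has two main theorems. The first
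\cite[Theorem~4.1]{DG} is an obstruction: the right units cannot have the form
$U\ast T$, with $U$ the group of units and $T$ a finitely generated monoid
without non-trivial units, unless $U$ is finitely presented. Its proof passes
through a geometric condition, finite boundary width. One tracks this condition
through quasi-isometries, compares the Cayley graph of the right units with the
Sch\"utzenberger graph of $1$, and extracts a finite presentation by
Reidemeister--Schreier rewriting. The second \cite[Theorem~5.1]{DG} extends the
realisation theorem of Gray and Kambites from groups to finitely generated
submonoids of finitely RC-presented monoids. Its proof generalises the
construction in \cite{GK} and determines an infinite RC-presentation of the
resulting right units with the help of two infinite labelled graphs.

In this paper we prove each of these theorems in about a page, and in a stronger
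form. The only general tool is that an inverse monoid acts on a set as soon as
its generators act by partial bijections satisfying the defining relations.
Section~\ref{sec:basic} collects the definitions and explains how our arguments
relate to earlier ones. The two theorems are proved in
Sections~\ref{sec:retract} and~\ref{sec:between}, which are independent of each
other. In the concluding section we recover the boundary width criterion itself,
although it is no longer needed for either theorem.


\section{Basic notions and summary of results} \label{sec:basic}

\subsection{Inverse monoids and their right units}

We refer to \cite{Law} for background. In an inverse monoid $M$ we have
$mm^{-1}m=m$ and $(mn)^{-1}=n^{-1}m^{-1}$, and idempotents commute. The
\emph{right units} of $M$ are its right invertible elements. They form the right
cancellative submonoid
\[
\RU(M)=\{r\in M:\ rr^{-1}=1\},
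\]
which has the same group of units as $M$. We write $r\,\R\,s$ if $rM=sM$, or
equivalently if $rr^{-1}=ss^{-1}$; thus $\RU(M)$ is the $\R$-class of $1$. For
all $r,m\in M$,
\begin{equation}\label{eq:back}
rm\,\R\,r \quad\Longrightarrow\quad rmm^{-1}=r,
\end{equation}
because in that case
$rmm^{-1}=r(r^{-1}r)(mm^{-1})=(rm)(rm)^{-1}r=rr^{-1}r=r$.

\subsection{Presentations and actions}

Put $\ol{A}=A\cup A^{-1}$, and let $M=\Inv\pre{A}{u_i=v_i\; (i\in I)}$. Suppose
that each $a\in\ol{A}$ acts on a set $\Omega$ by a partial map
$x\mapsto x\cdot a$, with $a$ and $a^{-1}$ acting by mutually inverse partial
bijections. Words then act by composition from left to right. The partial
bijections of $\Omega$ form an inverse monoid, so if $u_i$ and $v_i$ give the
same partial map for every $i$, then the action of a word depends only on the
element of $M$ that it represents. We then say that $M$ \emph{acts} on $\Omega$.
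Since $1$ acts as the identity on all of $\Omega$,
\begin{equation}\label{eq:total}
x\cdot r\ \text{ is defined for all } x\in\Omega \text{ and } r\in\RU(M).
\end{equation}

The monoid given by the \emph{RC-presentation}
$\MonRC\pre{A}{u_i=v_i\; (i\in I)}$ is the quotient of the free monoid $A^*$ by
the least congruence that contains all the pairs $(u_i,v_i)$ and has a right
cancellative quotient. Consequently, a map from $A$ to a right cancellative
monoid extends to a homomorphism whenever it respects the relations. If $A$ and
$I$ are finite, the monoid is \emph{finitely RC-presented}. The length of a word
$w$ is denoted by $|w|$.

We also need two standard facts about groups. First, let $D$ be a finite subset
of a group $G$ with $1\in D=D^{-1}$. The partial multiplication table of $D$
defines the finitely presented group
\[
H(D)=\Gp\pre{\,[g]\ (g\in D)}{[g][g']=[gg']\ \ (g,\,g',\,gg'\in D)\,}.
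\]
In $H(D)$ we have $[1]=1$ and $[g^{-1}]=[g]^{-1}$, and $[g]\mapsto g$ defines a
homomorphism $\pi:H(D)\to G$.

Second, call $G$ a \emph{retract} of a monoid $H$ if there are homomorphisms
$\sigma:G\to H$ and $\pi:H\to G$ with $\pi\circ\sigma=\id_G$.

\begin{lem}\label{lem:retract}
A retract of a finitely presented group is finitely presented.
\end{lem}

\begin{proof}
In the notation above, let $K$ be the normal closure of the elements
$x^{-1}\sigma(\pi(x))$, where $x$ runs over a finite generating set of $H$. Then
$K\subseteq\ker\pi$. Every $h\in H$ equals $\sigma(\pi(h))$ modulo $K$, so also
$\ker\pi\subseteq K$. Hence $G\cong H/K$.
\end{proof}

\subsection{Summary of results}

Let $M$ be a finitely presented special inverse monoid.
Theorem~\ref{thm:retract} says that any group which is a retract of $\RU(M)$ is
finitely presented. As a free factor is a retract, this contains
\cite[Theorem~4.1]{DG}. For the proof, given a homomorphism from $\RU(M)$ to a
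group, we let $M$ act on $\RU(M)\times H(D)$ for a suitable finite set $D$, and
read off a lift of the homomorphism to $H(D)$. This is a covering space argument
in algebraic form. Its closest relatives are Alonso's theorem that finite
presentability passes to quasi-retracts of groups \cite{Alo}, and Steinberg's
topological treatment of subgroups of inverse semigroups \cite{Stei}. Testing a
presentation against an action underlies the theory of Stephen \cite{Step};
compare \eqref{eq:total} with \cite[Lemma~3.3]{GK}. None of these results is
assumed here.

Theorem~\ref{thm:between} is \cite[Theorem~5.1]{DG}, with the extra conclusion
that the right units are finitely RC-presented. Three ingredients of its proof
come from earlier work. The passage from an RC-presentation to a special inverse
monoid is \cite[Theorem~5.3]{DG23}, for which we include a proof. The relations
$tw_j=b_jt$, which copy a submonoid, stem from the constructions of
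\cite{Gr,GR} and appear in this form in \cite[Theorem~6.3]{DG}. The idea of
altering the relations by a letter $d$ that becomes trivial only in a chosen
region is from \cite{GK}. What we add is to let $d$ commute with the original
generators and to use it to make the relations homogeneous, as one does when
passing to a graded algebra. The single relation $td=t$ then restores the
original relations behind $t$, and two maps of the natural numbers suffice to
locate the units.

Because our construction is different, it does not yield the explicit
presentation in \cite[Theorem~5.6]{DG}, nor the example derived from it in which
the right units have no finite RC-presentation.


\section{Finite presentability of group retracts of the right units}
\label{sec:retract}

The aim of this section is the following result.

\begin{thm}\label{thm:retract}
If $M$ is a finitely presented special inverse monoid, then every group that is
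a retract of $\RU(M)$ is finitely presented. In particular, if $U$ is the group
of units of $M$ and $\RU(M)\cong U\ast T$ for some monoid $T$, then $U$ is
finitely presented.
\end{thm}

It rests on a lifting property.

\begin{pro}\label{pro:lift}
Let $M=\Inv\pre{A}{w_1=1,\dots,w_k=1}$ with $A$ finite, let $R=\RU(M)$, and let
$\gamma:R\to G$ be a homomorphism to a group. Then there are a finitely
presented group $H$ and homomorphisms $\eta:R\to H$ and $\pi:H\to G$ with
$\pi\circ\eta=\gamma$.
\end{pro}

\begin{proof}
Let $P$ be the finite set consisting of $1$ and the elements represented by
prefixes of $w_1,\dots,w_k$. These elements are right invertible, so
$P\subseteq R$. The finite set
\[
D=\{\gamma(p)^{-1}\gamma(q):\ p,q\in P\}
\]
satisfies $1\in D=D^{-1}$ and $\gamma(P)\subseteq D$. Take $H=H(D)$, with its
homomorphism $\pi:H\to G$. Let $a\in\ol{A}$ act on $R\times H$ by
\begin{equation}\label{eq:action}
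(r,h)\cdot a=\bigl(ra,\ h\,[\gamma(r)^{-1}\gamma(ra)]\bigr),
\end{equation}
this being defined precisely when $ra\in R$ and
$\gamma(r)^{-1}\gamma(ra)\in D$. When it is defined, $a^{-1}$ takes the result
back to $(r,h)$, by \eqref{eq:back} and the equality $[g^{-1}]=[g]^{-1}$. So $a$
and $a^{-1}$ act by mutually inverse partial bijections.

If $s,r,ra\in R$, then $sra\in R$ and
$\gamma(sr)^{-1}\gamma(sra)=\gamma(r)^{-1}\gamma(ra)$. Hence the action of a
letter, and therefore of any word $w$, commutes with left multiplication in the
monoid $R\times H$:
\begin{equation}\label{eq:left}
(xy)\cdot w=x(y\cdot w)\quad
\text{whenever $x,y\in R\times H$ and $y\cdot w$ is defined.}
\end{equation}

If $p$ and $pa$ are consecutive prefixes of $w_i$, then
$[\gamma(p)][\gamma(p)^{-1}\gamma(pa)]=[\gamma(pa)]$ is a defining relation of
$H$. By induction, $(1,1)\cdot p=(p,[\gamma(p)])$ for every prefix $p$ of $w_i$.
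In particular $w_i$ fixes $(1,1)$, so by \eqref{eq:left} it fixes every point.
Thus $M$ acts on $R\times H$.

By \eqref{eq:total} we can now define $\eta:R\to H$ by
\[
(1,1)\cdot r=(r,\eta(r)).
\]
Clearly $\eta(1)=1$, and for $s,r\in R$ equation \eqref{eq:left} gives
\[
(sr,\eta(sr))=(s,\eta(s))\cdot r=(s,\eta(s))\bigl((1,1)\cdot r\bigr)
=(sr,\eta(s)\eta(r)).
\]
So $\eta$ is a homomorphism. Finally, the condition $\pi(h)=\gamma(r)$ on a pair
$(r,h)$ holds at $(1,1)$ and is preserved by \eqref{eq:action}. Therefore
$\pi\circ\eta=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:retract}]
Let $G$ be a group, and let $\iota:G\to\RU(M)$ and $\gamma:\RU(M)\to G$ be
homomorphisms with $\gamma\circ\iota=\id_G$. With $H,\eta,\pi$ as in the
proposition, we have $\pi\circ(\eta\circ\iota)=\id_G$. So $G$ is a retract of
$H$, and is finitely presented by Lemma~\ref{lem:retract}. For the last
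assertion, $U$ is a retract of $U\ast T$ via the homomorphism that fixes $U$ and
sends $T$ to $1$.
\end{proof}

Recall that the \emph{universal group} of a monoid $R$ is a group $G$ with a
homomorphism $\gamma:R\to G$ through which every homomorphism from $R$ to a
group factors uniquely.

\begin{cor}
If $M$ is a finitely presented special inverse monoid, then the universal group
of $\RU(M)$ is finitely presented.
\end{cor}

\begin{proof}
Apply Proposition~\ref{pro:lift} to the universal homomorphism $\gamma$, and
write $\eta=\sigma\circ\gamma$ with $\sigma:G\to H$. Then
$\pi\circ\sigma\circ\gamma=\gamma$, so $\pi\circ\sigma=\id_G$ by uniqueness. Now
use Lemma~\ref{lem:retract}.
\end{proof}


\section{Placing a monoid between the units and the right units}
\label{sec:between}

We turn to the realisation theorem.

\begin{thm}\label{thm:between}
Let $T$ be a finitely generated submonoid of a finitely RC-presented monoid $S$.
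Then there are a finitely presented special inverse monoid $M$, with group of
units $U$, and a submonoid $N\cong T$ of $M$ such that
\[
U\subseteq N\subseteq\RU(M).
\]
Moreover, $M$ can be chosen so that $\RU(M)$ is finitely RC-presented.
\end{thm}

The following known fact lets us work entirely with right cancellative monoids.

\begin{lem}[{\cite[Theorem 5.3]{DG23}}]\label{lem:rc}
Every finitely RC-presented monoid $Q$ is isomorphic to $\RU(M)$ for some
finitely presented special inverse monoid $M$.
\end{lem}

\begin{proof}
Take a finite RC-presentation $Q=\MonRC\pre{X}{y_i=z_i\; (i\in I)}$, and put
\[
M=\Inv\pre{X}{xx^{-1}=1\ (x\in X),\ \ y_iz_i^{-1}=1\ (i\in I)}.
\]
Words over $X$ represent right units of $M$, and \eqref{eq:back} gives
$y_i=y_iz_i^{-1}z_i=z_i$ in $M$. As $\RU(M)$ is right cancellative, the identity
on $X$ induces a homomorphism $\nu:Q\to\RU(M)$.

Let $x\in X$ act on $Q$ by the injective map $q\mapsto qx$, and $x^{-1}$ by its
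partial inverse. The relators of $M$ act as the identity, so $M$ acts on $Q$.
Since $1\cdot\nu(q)=q$, the map $\nu$ is injective. Furthermore,
$\nu(q\cdot m)=\nu(q)m$ whenever $q\cdot m$ is defined. It is enough to check
this for letters. It is clear for $m=x$, and for $m=x^{-1}$ we have $q=q'x$ with
$q'=q\cdot x^{-1}$, so that $\nu(q)x^{-1}=\nu(q')xx^{-1}=\nu(q')$. By
\eqref{eq:total}, every $r\in\RU(M)$ therefore equals $\nu(1\cdot r)$, and $\nu$
is surjective.
\end{proof}

\begin{defn}\label{def:Q}
Write $S=\MonRC\pre{A}{u_i=v_i\; (1\leq i\leq k)}$ with $A$ finite, and let
$w_1,\dots,w_l\in A^*$ represent generators of $T$. Take new letters $d$, $t$
and $B=\{b_1,\dots,b_l\}$. Let $Q$ be the monoid with the RC-presentation whose
generators are $A\cup B\cup\{d,t\}$ and whose relations are
\begin{align*}
ad&=da && (a\in A),\\
u_i\,d^{|v_i|}&=v_i\,d^{|u_i|} && (1\leq i\leq k),\\
td&=t,\\
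tw_j&=b_jt && (1\leq j\leq l).
\end{align*}
Let $N$ be the submonoid of $Q$ generated by $B$.
\end{defn}

\begin{lem}\label{lem:T}
The monoid $N$ is isomorphic to $T$.
\end{lem}

\begin{proof}
For $u,v\in A^*$, write $u\sim v$ if $ud^m=vd^n$ in $Q$ for some $m,n\geq0$.
Since $d$ commutes with the letters of $A$, this is a congruence on $A^*$. Its
quotient is right cancellative: if $uy\sim vy$, then $ud^my=vd^ny$ for some
$m,n$, and $y$ can be cancelled in $Q$. Also $u_i\sim v_i$ for all $i$. By the
definition of $S$, any two words $u,v$ that are equal in $S$ therefore satisfy
$ud^m=vd^n$ in $Q$ for some $m,n$. For such words, $td=t$ gives
\begin{equation}\label{eq:t}
tu=td^mu=tud^m=tvd^n=td^nv=tv\quad\text{in }Q.
\end{equation}

The assignment $a\mapsto a$, $b_j\mapsto w_j$, $d\mapsto1$, $t\mapsto 1$
respects the relations of $Q$. It thus defines a homomorphism $Q\to S$, which
maps $N$ onto $T$. Suppose that $\alpha,\beta\in B^*$ have the same image, and
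let $u,v\in A^*$ be obtained from them by substituting $w_j$ for each $b_j$.
Then $u=v$ in $S$, so in $Q$ we have $\alpha t=tu=tv=\beta t$ by \eqref{eq:t}.
Cancelling $t$ gives $\alpha=\beta$ in $Q$. Hence the map $N\to T$ is also
injective.
\end{proof}

\begin{lem}\label{lem:U}
Every unit of $Q$ belongs to $N$.
\end{lem}

\begin{proof}
The injective maps $\mathbb{N}\to\mathbb{N}$, composed from left to right, form
a right cancellative monoid. Consider its elements
\[
\tau:n\mapsto 2n,\qquad
\delta:n\mapsto
\begin{cases} n & \text{if $n$ is even,}\\ n+2 & \text{if $n$ is odd.}\end{cases}
\]
Send $t$ to $\tau$, each letter of $A\cup\{d\}$ to $\delta$, and each letter of
$B$ to the identity. The first two families of relations of $Q$ are respected
because their two sides have equal length, and the last two because
$\tau\delta=\tau$. We obtain a homomorphism on $Q$, which must send units to
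bijections. Neither $\tau$ nor $\delta$ has the number $1$ in its image, so no
non-empty product of these maps is a bijection. A word representing a unit can
therefore contain only letters from $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:between}]
The monoid $Q$ is finitely RC-presented, so by Lemma~\ref{lem:rc} we may
identify it with $\RU(M)$ for a finitely presented special inverse monoid $M$.
The units of $M$ are those of $Q$. They lie in $N$ by Lemma~\ref{lem:U}, and
$N\cong T$ by Lemma~\ref{lem:T}.
\end{proof}

The case of groups gives the realisation part of \cite[Theorem~4.1]{GK}. It also
sharpens \cite[Corollary~6.8]{DG}, which provides a finitely RC-presented monoid
whose group of units has no finite presentation.

\begin{cor}
Every finitely generated recursively presented group $T$ is isomorphic to the
group of units of a finitely RC-presented monoid, and to the group of units of a
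finitely presented special inverse monoid.
\end{cor}

\begin{proof}
By Higman's theorem \cite{Hig}, $T$ embeds in a finitely presented group $S$.
Any finite monoid presentation of $S$ is also an RC-presentation of $S$, and $T$
is finitely generated as a monoid, so Theorem~\ref{thm:between} applies. The
submonoid $N$ is now a group, whence $N=U$. This is the group of units of both
$M$ and $\RU(M)$.
\end{proof}


\section{The boundary width criterion revisited} \label{sec:boundary}

We finish by adapting the proof of Proposition~\ref{pro:lift} to arbitrary
subgroups of inverse monoids that need not be special.

Let $M$ be an inverse monoid generated by a finite set $A$, let $G$ be a
subgroup of $M$ with identity element $e$, and let $R$ be the $\R$-class of $e$.
The \emph{Sch\"utzenberger graph} $\Gamma$ has vertex set $R$, and an edge
joining $r$ to $ra$ whenever $a\in\ol{A}$ and $r,ra\in R$. If $r,rw\in R$ for a
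word $w$, then $rp\in R$ for every prefix $p$ of $w$. So $\Gamma$ is connected,
and by \eqref{eq:back} it is locally finite. The group $G$ acts on $\Gamma$ by
left multiplication, and the action on vertices is free because $(gr)r^{-1}=g$.

Following \cite{DG}, a \emph{finite cover} of $G$ is a union $X\supseteq G$ of
finitely many $G$-orbits in $R$. It has \emph{finite boundary width} if there is
a constant $\kappa$ such that two vertices of $X$ are at distance at most
$\kappa$ whenever they are joined by a path with no interior vertex in $X$.

\begin{thm}[{\cite[Theorem 3.18]{DG}}]
If some finite cover of $G$ has finite boundary width, then $G$ is finitely
generated. If in addition $M$ is a finitely presented inverse monoid, then $G$
is finitely presented.
\end{thm}

\begin{proof}
Let $X$ and $\kappa$ be as above. Since $G$ acts freely, by making choices on
orbit representatives we obtain a $G$-equivariant map $n:R\to X$ that sends each
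vertex to a nearest vertex of $X$, and a $G$-equivariant map $c:X\to G$ with
$c(e)=e$. Put $f=c\circ n$, so that $f(g)=g$ for all $g\in G$.

Let $r,ra\in R$ with $a\in\ol{A}$. Follow a shortest path from $n(r)$ to $r$,
then the edge to $ra$, and then a shortest path to $n(ra)$. No interior vertex
of the resulting path is in $X$, so $n(r)$ and $n(ra)$ are at distance at most
$\kappa$. By local finiteness, the pairs of vertices of $X$ at distance at most
$\kappa$ fall into finitely many $G$-orbits. Hence the set
\[
E=\{f(r)^{-1}f(ra):\ a\in\ol{A},\ \ r,ra\in R\}\subseteq G
\]
is finite, and $E=E^{-1}$ by \eqref{eq:back}. Multiplying these elements along a
path from $e$ to $g\in G$ gives $f(e)^{-1}f(g)=g$. So $E$ generates $G$.

Suppose now that $M$ is finitely presented. Choose a finite presentation on $A$,
and $\ell\geq1$ such that both sides of each relation have length at most
$\ell$. Let $D$ be the set of products in $G$ of at most $\ell$ elements of $E$,
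including the empty product, and let $H=H(D)$. Let $a\in\ol{A}$ act on
$R\times H$ by
\[
(r,h)\cdot a=\bigl(ra,\ h\,[f(r)^{-1}f(ra)]\bigr)
\qquad\text{whenever } ra\in R.
\]
As before, $a$ and $a^{-1}$ act by mutually inverse partial bijections. For a
word $w$, the point $(r,h)\cdot w$ is defined if and only if $rw\in R$. If
moreover $|w|\leq\ell$, then by the relations of $H$ this point is
$(rw,\,h[f(r)^{-1}f(rw)])$. So the defining relations of $M$ are respected, and
$M$ acts on $R\times H$.

Define $\eta:G\to H$ by $(e,1)\cdot g=(g,\eta(g))$. Since $f$ is equivariant,
the action commutes with left multiplication by $G\times H$. Thus, for
$g,g'\in G$,
\[
(gg',\eta(gg'))=(g,\eta(g))\cdot g'=(g,\eta(g))\bigl((e,1)\cdot g'\bigr)
=(gg',\eta(g)\eta(g')),
\]
and $\eta$ is a homomorphism. The condition $\pi(h)=f(r)$ holds at $(e,1)$ and
is preserved by the action, so $\pi\circ\eta=\id_G$. By
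Lemma~\ref{lem:retract}, $G$ is finitely presented.
\end{proof}


\end{document}
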